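\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rp}{\mathbb{R}^+}
\newcommand{\Ro}{\mathbb{R}_0^+}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\pt}{\mathbf{p}}
\newcommand{\MC}{\mathcal{M}_{\mathbb{C}}}
\newcommand{\warrow}{\overset{w}{\longrightarrow}}

\title{\bfseries Product formulas and convolutions for cone-like\\
Laplace-Beltrami operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

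\begin{document}
\maketitle

\begin{abstract}
Sousa, Guerra and Yakubovich showed that the separable eigenfunctions of the
Laplace-Beltrami operator of a cone-like metric $dx^2+A(x)^2d\theta^2$ satisfy a
product formula with positive measures. We prove this theorem, under the same
hypotheses, in two steps. Differentiating a function of one variable shows that the
product of two values of an eigenfunction is an average of such products over a
triangle. Among all averaging measures with this property, one of least mean height
is carried by the base of the triangle, and it gives the product formula. The proof
requires no spectral theory, no hyperbolic Cauchy problem and no regularization at the
singular boundary.

We then derive the associated family of convolutions and the convolution semigroup
representation of the heat semigroup, without assuming that $A$ is unbounded.

\medskip
\noindent\textbf{Keywords:} Laplace-Beltrami operator, product formula, generalized
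convolution, representing measure, convolution semigroup.
\end{abstract}

\section{Introduction}

A differential operator gives rise to a positivity-preserving convolution when the
product of two values of an eigenfunction is the integral of that eigenfunction
against a positive measure which does not depend on the eigenvalue. The model is
$2\cos\tau x\,\cos\tau y=\cos\tau(x-y)+\cos\tau(x+y)$. For operators with variable
coefficients the measure is seldom explicit, and the difficulty is to prove that a
positive one exists.

Sousa, Guerra and Yakubovich \cite{SGY} solved this problem for the operator
\[
\Delta=\partial_x^2+\frac{A'(x)}{A(x)}\,\partial_x+\frac1{A(x)^2}\,\partial_\theta^2
\qquad\text{on } M=\Ro\times\mathbb{T},
\]
where $A$ is nondecreasing and log-concave, and may vanish at the origin provided that
$1/A$ is integrable there. Their main theorem \cite[Proposition 3.1]{SGY} states that
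the separable eigenfunctions $w_{k,\lambda}$ satisfy
\begin{equation}\label{eq:main}
w_{k,\lambda}(\bxi_1)\,w_{k,\lambda}(\bxi_2)
=\int_M w_{k,\lambda}\,d\bm{\gamma}_{k,\bxi_1,\bxi_2}\qquad(\lambda\in\mathbb{C}),
\end{equation}
with positive measures that depend on the angular frequency $k$ but not on $\lambda$.
From it they obtain one convolution for each $k$, and they represent the heat
semigroup by convolution semigroups.

In \cite{SGY}, formula \eqref{eq:main} is reduced to a product formula for
Sturm-Liouville operators proved in \cite{SGYa} (see also \cite{SGYb}), and this is
where the work lies. The proof in \cite{SGYa}, which also covers degenerate operators
not needed here, uses the Weyl-Titchmarsh expansion, a Laplace-type representation of
the eigenfunctions, existence and positivity theorems for a hyperbolic Cauchy problem,
and a regularization by the heat semigroup. It continues the work of Levitan
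\cite{Levitan}, Ch\'ebli \cite{Chebli} and Zeuner \cite{Zeuner}, in which the measure
comes from the solution operator of the Cauchy problem and its positivity from
Weinberger's maximum principle \cite{Weinberger}. Bakry and Huet \cite[Section 4]{BH},
following Achour and Trim\`eche, give a concise version of that method for smooth
positive weights on a compact interval. Connett, Markett and Schwartz \cite{CMS} solve
the Cauchy problem by Riemann's method.

Our purpose is to prove \eqref{eq:main} directly from the ordinary differential
equation. Let $\tv_\lambda$ be the normalized radial factor of $w_{k,\lambda}$. We
first show that $\tv_\lambda(x)\tv_\lambda(y)$, for $0<y\le x$, is an average of the
values $\tv_\lambda(s)\tv_\lambda(t)$ over a triangle lying below the point $(x,y)$,
with weights independent of $\lambda$. We then consider all probability measures on
the triangle with this averaging property and choose one of least mean height. Any
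mass above the base could be lowered by averaging once more. Hence \emph{a
representing measure of least mean height is the measure of the product formula.} The
only outside facts used are the existence theorem for linear differential equations
and the weak compactness of the set of probability measures on a triangle. The
singular case $A(0)=0$ and all complex $\lambda$ are covered at once.

Both steps have classical antecedents. The identity of the first step is a form of the
Green identity on a characteristic triangle on which the maximum principle rests
\cite{Weinberger,Zeuner,BH,SGYb}, and iterating such an identity is the usual method
of successive approximations. Pushing a representing measure to a boundary by an
extremal choice is the standard device of Choquet theory \cite{Phelps}. The
normalization of the eigenfunctions is taken from \cite{SGY}. What is new, to our
knowledge, is the observation that the extremal choice produces the product formula
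from the identity for the eigenfunctions alone, so that no Cauchy problem has to be
solved.

Section \ref{sec:eigen} defines the eigenfunctions. Section \ref{sec:prod} proves
\eqref{eq:main}, in Lemma \ref{lem:mean} and Theorem \ref{thm:prod}, and then
constructs the convolutions. Section \ref{sec:semi} gives the representation of the
heat semigroup, and Section \ref{sec:plane} replaces the circle by an interval. The
Appendix proves a uniqueness lemma which is needed for the convolutions but not for
\eqref{eq:main}. No result of \cite{SGY,SGYa,SGYb} is used, and neither is the
assumption $A(x)\to\infty$ made in the later parts of \cite{SGY}. We do not revisit the
further topics of that paper, such as $L^p$ estimates, exact supports and the
L\'evy-Khintchine formula.

\paragraph{Notation.} We write $\Rp=(0,\infty)$, $\Ro=[0,\infty)$ and
$\mathbb{T}=\mathbb{R}/\mathbb{Z}$. Points of $M$ are $\bxi=(x,\theta)$ and
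$\bxi_j=(x_j,\theta_j)$. The Borel probability measures and the finite complex Borel
measures on $E$ form the sets $\mathcal{P}(E)$ and $\MC(E)$, and $\warrow$ denotes
convergence against bounded continuous functions. For a weight $B$ on $\Rp$ we put
$L^p(B)=L^p(\Rp,B(x)dx)$.

\section{The eigenfunctions of the Laplace-Beltrami operator}\label{sec:eigen}

Our hypotheses on $A$ are those of \cite[(2.2)]{SGY}:
\begin{equation}\label{eq:hyp}
\begin{gathered}
A\in\mathrm{C}(\Ro)\cap\mathrm{C}^1(\Rp),\qquad A>0\text{ on }\Rp,\qquad
\int_0^1\frac{dx}{A(x)}<\infty,\\
\phi:=A'/A\ \text{ is nonnegative and nonincreasing.}
\end{gathered}
\end{equation}
Fix a separation constant $\eta\ge0$ and put $q:=\eta/A^2$. Like $\phi$, the function
$q$ is nonnegative and nonincreasing. Both $\phi A=A'$ and $qA=\eta/A$ are integrable
near $0$.

For $\lambda\in\mathbb{C}$, let $v_\lambda$ be the solution of
\begin{equation}\label{eq:ode}
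(Av')'=(q-\lambda)Av,\qquad v(0)=1,\qquad (Av')(0)=0.
\end{equation}
This is a first-order linear system for $(v,Av')$ with coefficients locally integrable
on $\Ro$. It therefore has a unique locally absolutely continuous solution on $\Ro$
\cite[Theorem 1.2.1]{Zettl}, which is of class $\mathrm{C}^1$ on $\Rp$. For
$\lambda=0$ the solution is
\[
\zeta(x):=v_0(x)=\cosh\Bigl(\sqrt{\eta}\int_0^x\frac{dy}{A(y)}\Bigr)\ge1 .
\]
We set $\tv_\lambda:=v_\lambda/\zeta$, so that $\tv_\lambda(0)=1$ and $\tv_0\equiv1$.

An index $k\in\mathbb{Z}$ on any of our objects refers to the choice $\eta=(2k\pi)^2$.
The separable solutions of $-\Delta w=\lambda w$ with reflecting boundary condition are
\[
w_{k,\lambda}(x,\theta)=e^{i2k\pi\theta}\,v_{k,\lambda}(x)
=e^{i2k\pi\theta}\,\zeta_k(x)\,\tv_{k,\lambda}(x).
\]

\section{Product formulas and convolutions}\label{sec:prod}

To a point $\pt=(x,y)$ with $0\le y\le x$ we attach the compact triangle
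\[
T_\pt:=\{(s,t) : t\ge0,\ |s-x|\le y-t\},
\]
with apex $\pt$ and base $[x-y,x+y]\times\{0\}$. Its points satisfy $t\le s$, and
$T_{\pt'}\subset T_\pt$ whenever $\pt'\in T_\pt$. Put
$U_\lambda(s,t):=\tv_\lambda(s)\,\tv_\lambda(t)$.

\begin{lemma}[Mean value property]\label{lem:mean}
For $\pt=(x,y)$ with $0<y\le x$ there is a probability measure $K_\pt$, carried by
$T_\pt\cap\{t<y\}$ and depending measurably on $\pt$, such that
\begin{equation}\label{eq:mean}
U_\lambda(\pt)=\int U_\lambda\,dK_\pt\qquad\text{for all }\lambda\in\mathbb{C}.
\end{equation}
\end{lemma}

\begin{proof}
The functions $F=Av_\lambda$ and $G=Av_\lambda'$ satisfy $F'=\phi F+G$,
$G'=(q-\lambda)F$ and $G(0)=0$. For $0\le t\le y$, let $a=x-y+t$ and $b=x+y-t$ be the
endpoints of the section of $T_\pt$ at height $t$, and put
\[
E(t):=F(t)\bigl(F(a)+F(b)\bigr)+G(t)\int_a^bF(s)\,ds .
\]
When we differentiate, the two terms $\pm G(t)(F(a)+F(b))$ cancel. Since
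$G(b)-G(a)=\int_a^b(q-\lambda)F\,ds$, the terms containing $\lambda$ cancel too, and
\[
E'(t)=F(t)\Bigl\{[\phi(t)+\phi(a)]F(a)+[\phi(t)-\phi(b)]F(b)
+\int_a^b[q(t)-q(s)]F(s)\,ds\Bigr\}\qquad(0<t<y).
\]
As $t\le a\le b$, the three square brackets are nonnegative. They are at most
$2\phi(t)+q(t)$, and $(2\phi+q)A$ is integrable on $(0,y)$. We may therefore integrate
term by term over $(0,y)$, which gives
\begin{equation}\label{eq:green}
2F(x)F(y)=\int F(s)F(t)\,m_\pt(ds,dt),
\end{equation}
where $m_\pt$ is the positive measure on $T_\pt\cap\{t<y\}$ defined by
\begin{align*}
\int f\,dm_\pt={}&f(x-y,0)+f(x+y,0)\\
&+\int_0^y\Bigl\{[\phi(t)+\phi(a)]f(a,t)+[\phi(t)-\phi(b)]f(b,t)
+\int_a^b[q(t)-q(s)]f(s,t)\,ds\Bigr\}dt .
\end{align*}
This measure does not depend on $\lambda$, and it is measurable in $\pt$ by Tonelli's
theorem. Since $F=A\zeta\,\tv_\lambda$, identity \eqref{eq:green} is \eqref{eq:mean} with
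\[
K_\pt(ds,dt):=\frac{(A\zeta)(s)\,(A\zeta)(t)}{2\,(A\zeta)(x)\,(A\zeta)(y)}\,m_\pt(ds,dt).
\]
The case $\lambda=0$ shows that $K_\pt$ has total mass one.
\end{proof}

\begin{theorem}[Product formula]\label{thm:prod}
Assume \eqref{eq:hyp} and let $\eta\ge0$. For all $x,y\in\Ro$ there is a probability
measure $\pi_{x,y}$ on $[\,|x-y|,x+y\,]$ such that
\begin{equation}\label{eq:prod}
\tv_\lambda(x)\,\tv_\lambda(y)=\int\tv_\lambda\,d\pi_{x,y}
\qquad\text{for all }\lambda\in\mathbb{C}.
\end{equation}
Consequently, \eqref{eq:main} holds for all $k\in\mathbb{Z}$ and $\bxi_1,\bxi_2\in M$
with the positive measures
\[
\bm{\gamma}_{k,\bxi_1,\bxi_2}(d\bxi_3)
:=\frac{\zeta_k(x_1)\zeta_k(x_2)}{\zeta_k(x_3)}\,\bm{\nu}_{k,\bxi_1,\bxi_2}(d\bxi_3),
\qquad
\bm{\nu}_{k,\bxi_1,\bxi_2}:=\pi^{[k]}_{x_1,x_2}\otimes\delta_{\theta_1+\theta_2}.
\]
\end{theorem}

\begin{proof}
By symmetry we may assume $y\le x$. Let $\pt=(x,y)$ and
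\[
\mathcal{R}:=\Bigl\{\mu\in\mathcal{P}(T_\pt) :
\int U_\lambda\,d\mu=U_\lambda(\pt)\text{ for all }\lambda\in\mathbb{C}\Bigr\}.
\]
This set contains $\delta_\pt$, and it is weakly compact because $T_\pt$ is compact and
each $U_\lambda$ is continuous. Choose $\mu\in\mathcal{R}$ minimizing the mean height
$\int t\,\mu(ds,dt)$.

Put $K_{\pt'}:=\delta_{\pt'}$ for $\pt'$ on the base, and let
$\mu':=\int K_{\pt'}\,\mu(d\pt')$. Then $\mu'\in\mathcal{R}$, by Lemma \ref{lem:mean}
and the inclusion $T_{\pt'}\subset T_\pt$. For $\pt'$ above the base, the mean height
of $K_{\pt'}$ is strictly less than the height of $\pt'$. If $\mu$ had any mass above
the base, $\mu'$ would thus have smaller mean height than $\mu$. Hence $\mu$ is
carried by the base, that is, $\mu=\pi_{x,y}\otimes\delta_0$ with
$\pi_{x,y}\in\mathcal{P}([x-y,x+y])$. As $U_\lambda(s,0)=\tv_\lambda(s)$, this proves
\eqref{eq:prod}.

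To get \eqref{eq:main}, take $\eta=(2k\pi)^2$ and $(x,y)=(x_1,x_2)$, and multiply
\eqref{eq:prod} by $e^{i2k\pi(\theta_1+\theta_2)}\zeta_k(x_1)\zeta_k(x_2)$.
\end{proof}

\begin{remark}
For $A\equiv1$ the three brackets vanish and \eqref{eq:green} is already the product
formula for the cosine. At the other extreme, if $A(0)=0$, as in the main example
$A(x)=\sqrt{x}$ of \cite{SGY}, then $K_\pt$ gives no mass to the base, and no finite
number of averagings reaches it. The extremal choice makes it unnecessary to study the
convergence of these iterates.
\end{remark}

We turn to the convolutions. By Lemma \ref{lem:unique}, the functions $\tv_\lambda$
with $\lambda\ge0$ are bounded by $1$, and a measure in $\MC(\Ro)$ is determined by
their integrals. In particular, $\pi_{x,y}$ is unique. It is also weakly continuous in
$(x,y)$. Indeed, if $(x_n,y_n)\to(x,y)$, then the measures $\pi_{x_n,y_n}$ are carried
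by a fixed compact interval, and each of their weak limit points satisfies
\eqref{eq:prod}. The following definitions from \cite{SGY} therefore make sense.

\begin{definition}
The \emph{$\Delta_k$-convolution} of $\mu,\nu\in\MC(M)$ and the \emph{$\Delta$-Fourier
transform} of $\mu$ are
\[
\mu*_k\nu:=\iint\bm{\nu}_{k,\bxi_1,\bxi_2}\,\mu(d\bxi_1)\,\nu(d\bxi_2),\qquad
(\mathcal{F}\mu)(k,\lambda):=\int_Me^{-i2k\pi\theta}\,\tv_{k,\lambda}(x)\,\mu(d\bxi),
\]
where $k\in\mathbb{Z}$ and $\lambda\ge0$. For $\alpha,\beta\in\MC(\Ro)$ we write
$\alpha\diamond\beta:=\iint\pi_{x,y}\,\alpha(dx)\,\beta(dy)$.
\end{definition}

\begin{proposition}\label{prop:conv}
Let $k\in\mathbb{Z}$.
\begin{enumerate}
\item[\textbf{(a)}] $\mathcal{F}(\mu*_k\nu)(k,\cdot)
=(\mathcal{F}\mu)(k,\cdot)\,(\mathcal{F}\nu)(k,\cdot)$ for $\mu,\nu\in\MC(M)$, and the
map $\mu\mapsto\mathcal{F}\mu$ is injective.
\item[\textbf{(b)}] Under $*_k$ and the total variation norm, $\MC(M)$ is a commutative
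Banach algebra with unit $\delta_{(0,0)}$, and
$\mathcal{P}(M)*_k\mathcal{P}(M)\subset\mathcal{P}(M)$.
\item[\textbf{(c)}] If $\mu_n\warrow\mu$ and $\nu_n\warrow\nu$, then
$\mu_n*_k\nu_n\warrow\mu*_k\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $j\in\mathbb{Z}$ and $\lambda\ge0$, let $\widehat{\mu}_j$ be the $x$-marginal of
$e^{-i2j\pi\theta}\mu$, and put
$\Lambda_{j,\lambda}(\mu):=\int\tv_{k,\lambda}\,d\widehat{\mu}_j$. By \eqref{eq:prod},
\begin{equation}\label{eq:char}
\Lambda_{j,\lambda}(\mu*_k\nu)=\Lambda_{j,\lambda}(\mu)\,\Lambda_{j,\lambda}(\nu),
\qquad\Lambda_{j,\lambda}(\delta_{(0,0)})=1 .
\end{equation}
The case $j=k$ is the identity in (a). If $\mathcal{F}\mu=0$, or if all
$\Lambda_{j,\lambda}(\mu)$ vanish, then every $\widehat{\mu}_j$ is zero by Lemma
\ref{lem:unique}. So $\mu$ annihilates the functions $f(x)e^{-i2j\pi\theta}$ with
$f\in\mathrm{C}_\mathrm{c}(\Ro)$, whose span is dense in $\mathrm{C}_0(M)$, and
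$\mu=0$. This proves (a), and it shows that commutativity, associativity and the
assertion about the unit follow from \eqref{eq:char}. The rest of (b) holds because
$\bm{\nu}_{k,\bxi_1,\bxi_2}\in\mathcal{P}(M)$.

For (c), weakly convergent sequences in $\MC(M)$ are bounded and tight
\cite[Theorem 8.6.2]{Bogachev}, so that $\mu_n\otimes\nu_n\warrow\mu\otimes\nu$. It
remains to note that $\int h\,d\bm{\nu}_{k,\bxi_1,\bxi_2}$ is bounded and continuous in
$(\bxi_1,\bxi_2)$ whenever $h$ is bounded and continuous.
\end{proof}

\section{The heat semigroup and convolution semigroups}\label{sec:semi}

Let $\omega=A(x)\,dx\,d\theta$ and $L^p(M)=L^p(M,\omega)$. The Neumann Laplacian
$\Delta_N$ is the nonpositive self-adjoint operator associated with the form
$\int_M(|\partial_xu|^2+A^{-2}|\partial_\theta u|^2)\,d\omega$ on its maximal domain in
$L^2(M)$. We write $u=\sum_ke^{i2k\pi\theta}\,\widehat{u}_k(x)$. By Parseval's identity,
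this form is the orthogonal sum over $k$ of the forms
$\int_0^\infty(|f'|^2+q|f|^2)A\,dx$, evaluated at $f=\widehat{u}_k$ with
$\eta=(2k\pi)^2$.

Fix $k$ and put $B:=A\zeta^2$. Let $L\ge0$ be the self-adjoint operator in $L^2(B)$
associated with the form $\int_0^\infty|g'|^2B\,dx$ on
$H^1(B):=\{g: g,g'\in L^2(B)\}$, and let $P_t:=e^{-tL}$. The map $g\mapsto\zeta g$ is
unitary from $L^2(B)$ onto $L^2(A)$, and
\[
\bigl(|(\zeta g)'|^2+q|\zeta g|^2\bigr)A=|g'|^2B+\bigl(A\zeta'\zeta\,|g|^2\bigr)'.
\]
Functions in either form domain are absolutely continuous up to $0$, because $1/A$ is
integrable there. Thus the last term has integral zero if $g$ has bounded support. By
truncation, functions of bounded support are dense in both form domains. Hence the two
forms are unitarily equivalent, and
\begin{equation}\label{eq:modes}
e^{t\Delta_N}\bigl(e^{i2k\pi\theta}\zeta g\bigr)=e^{i2k\pi\theta}\,\zeta\,P_tg
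\qquad(g\in L^2(B)).
\end{equation}

Replacing a real $g$ by $(0\vee g)\wedge1$ does not increase $\int|g'|^2B\,dx$. By the
Beurling-Deny criterion \cite[Theorem 1.4.1]{FOT}, $0\le g\le1$ therefore implies
$0\le P_tg\le1$. For $t>0$ the operator $P_t$ maps $L^2(B)$ into $H^1(B)$ with norm at
most $1+t^{-1/2}$, and evaluation at any $x\in\Ro$ is continuous on $H^1(B)$ by
\eqref{eq:sobolev}. So for every $x\in\Ro$ there is a positive measure $P_t(x,\cdot)$,
of mass at most one, with $P_tg(x)=\int g(y)\,P_t(x,dy)$. We put $P_0(x,\cdot):=\delta_x$.

\begin{lemma}\label{lem:heat}
The measures $\alpha_t:=P_t(0,\cdot)$ are probability measures, and
\[
P_t(x,\cdot)=\alpha_t\diamond\delta_x,\qquad
\alpha_s\diamond\alpha_t=\alpha_{s+t},\qquad
\alpha_t[\varepsilon,\infty)=O(t^2)\ \text{ for each }\varepsilon>0 .
\]
\end{lemma}

\begin{proof}
Take a smooth $\chi:\Ro\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$,
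and let $\chi_r(x):=\chi(x/r)$. For $\lambda\ge0$, equation \eqref{eq:B} and an
integration by parts show that $f:=\chi_r\tv_\lambda$ is in the domain of $L$, with
\[
\rho:=(L-\lambda)f
=-\Bigl(\chi_r''+\frac{B'}{B}\chi_r'\Bigr)\tv_\lambda-2\chi_r'\,\tv_\lambda' .
\]
The function $\rho$ is continuous and vanishes outside $[r,2r]$. We have
\begin{equation}\label{eq:duhamel}
f-e^{\lambda t}P_tf=\int_0^te^{\lambda s}P_s\rho\,ds
\end{equation}
at every point of $\Ro$, since the integral converges in $H^1(B)$.

Now $0\le B'/B\le\phi+2\sqrt{q}$, and $\tv_\lambda$, $\tv_\lambda'$ are bounded by
Lemma \ref{lem:unique}. Hence $\|\rho\|_\infty\to0$ as $r\to\infty$, and
\eqref{eq:duhamel} yields
\[
\int\tv_\lambda(y)\,P_t(x,dy)=e^{-\lambda t}\,\tv_\lambda(x).
\]
Taking $\lambda=0$ shows that the mass is one. By \eqref{eq:prod}, the two sides of
each asserted convolution identity give the same integral to every $\tv_\lambda$,
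$\lambda\ge0$, so they are equal by Lemma \ref{lem:unique}.

Finally, fix $r>0$ and evaluate \eqref{eq:duhamel} at $x=0$ with $\lambda=0$:
\[
\alpha_t[2r,\infty)\le1-P_t\chi_r(0)\le\|\rho\|_\infty\int_0^t\alpha_s[r,\infty)\,ds .
\]
Two applications of this inequality give $\alpha_t[4r,\infty)=O(t^2)$.
\end{proof}

It follows that the probability measures $\mu_t^k:=\alpha_t^k\otimes\delta_0$ on $M$
satisfy $\mu_s^k*_k\mu_t^k=\mu_{s+t}^k$ and $\mu_0^k=\delta_{(0,0)}$, and that
$\mu_t^k(M\setminus V)=o(t)$ as $t\downarrow0$ for each neighbourhood $V$ of $(0,0)$.
They thus form a \emph{Gaussian $\Delta_k$-convolution semigroup} in the sense of
\cite{SGY}. The next statement is \cite[Proposition 4.5 and Corollary 4.6]{SGY}.

\begin{proposition}\label{prop:heat}
Let $h,u\in L^2(M)$ and $t\ge0$, and put
$\mathrm{m}_k:=e^{i2k\pi\theta}\,\widehat{u}_k(x)\,\omega$. If $\zeta_ku\in L^1(M)$, then
\begin{equation}\label{eq:heat}
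\int_Me^{t\Delta_N}h\;d\mathrm{m}_k
=\int_M\frac{h}{\zeta_k}\;d\bigl(\mu_t^k*_k(\zeta_k\mathrm{m}_k)\bigr).
\end{equation}
If $\zeta_ku\in L^1(M)$ for every $k$, then
\[
\int_M(e^{t\Delta_N}h)\,u\,d\omega=\sum_{k\in\mathbb{Z}}\int_M
e^{i2k\pi\theta}\,\frac{\widehat{h}_k(x)}{\zeta_k(x)}\,
\bigl(\mu_t^k*_k(\zeta_k\mathrm{m}_{-k})\bigr)(d\bxi).
\]
\end{proposition}

\begin{proof}
The function $g:=\widehat{u}_k/\zeta_k$ lies in $L^1(B)\cap L^2(B)$, and
$\zeta_k\mathrm{m}_k=(gB\,dx)\otimes(e^{i2k\pi\theta}d\theta)$. Lemma \ref{lem:heat} and
the symmetry of $P_t$ give $\alpha_t\diamond(gB\,dx)=(P_tg)B\,dx$. By \eqref{eq:modes},
\[
\frac1{\zeta_k}\bigl(\mu_t^k*_k(\zeta_k\mathrm{m}_k)\bigr)
=e^{i2k\pi\theta}\zeta_k\,(P_tg)\,\omega
=e^{t\Delta_N}\bigl(e^{i2k\pi\theta}\,\widehat{u}_k\bigr)\,\omega .
\]
As $e^{t\Delta_N}$ is real and self-adjoint, integrating $h$ against this measure gives
\eqref{eq:heat}. Only the Fourier component of $h$ of index $-k$ contributes to the
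integral. Sum over $k$, using the convergence of the Fourier series of $u$ in $L^2(M)$,
and replace $k$ by $-k$. Since $\zeta_k$, $\mu_t^k$ and $*_k$ depend only on $k^2$,
this gives the second formula.
\end{proof}

\section{Product formulas for elliptic operators on subsets of
\texorpdfstring{$\mathbb{R}^2$}{the plane}}\label{sec:plane}

Theorem \ref{thm:prod} allows any $\eta\ge0$, so the circle may be replaced by an
interval $I$ and $\partial_\theta^2$ by a Sturm-Liouville operator $\wp$ on $I$. If
$-\wp\psi=\eta\psi$, then $w_\lambda(x,z):=v_\lambda(x)\psi(z)$ is an eigenfunction of
$\partial_x^2+\phi\,\partial_x+A^{-2}\wp$ with eigenvalue $-\lambda$, and we recover
\cite[Proposition 6.2]{SGY}.

\begin{corollary}
Let $\eta\ge0$, and suppose that $\psi(z_1)\psi(z_2)=\int_I\psi\,d\pi^\wp_{z_1,z_2}$ with
$\pi^\wp_{z_1,z_2}\in\mathcal{P}(I)$. Then for all $x_1,x_2\in\Ro$ and
$\lambda\in\mathbb{C}$,
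\[
w_\lambda(x_1,z_1)\,w_\lambda(x_2,z_2)=\iint w_\lambda(x,z)\,
\frac{\zeta(x_1)\zeta(x_2)}{\zeta(x)}\,\pi_{x_1,x_2}(dx)\,\pi^\wp_{z_1,z_2}(dz).
\]
\end{corollary}

\begin{proof}
Multiply \eqref{eq:prod} by $\zeta(x_1)\zeta(x_2)$ and by the product formula for $\psi$.
\end{proof}

\appendix
\section{Appendix: Uniqueness for the Sturm-Liouville transform of measures}

The following facts are known (see \cite[Lemma 2.3 and Proposition 5.2]{SGYa}), and we
prove them to keep the paper self-contained. The energy argument in (a) is classical,
cf.\ \cite[Proposition 4.3]{Zeuner}. With $B=A\zeta^2$ we have
$B\tv_\lambda'=\zeta Av_\lambda'-v_\lambda A\zeta'$, so \eqref{eq:ode} gives
\begin{equation}\label{eq:B}
(B\tv_\lambda')'=-\lambda B\tv_\lambda,\qquad\tv_\lambda(0)=1,\qquad(B\tv_\lambda')(0)=0 .
\end{equation}
The function $B$ is nondecreasing, and $1/B$ is integrable near $0$.

\begin{lemma}\label{lem:unique}
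\textbf{(a)} For $\lambda\ge0$ we have $|\tv_\lambda|\le1$ and
$|\tv_\lambda'|\le\sqrt{\lambda}$.

\noindent\textbf{(b)} If $\alpha\in\MC(\Ro)$ and $\int\tv_\lambda\,d\alpha=0$ for all
$\lambda\ge0$, then $\alpha=0$.
\end{lemma}

\begin{proof}
\textbf{(a)} The case $\lambda=0$ is trivial. For $\lambda>0$, \eqref{eq:B} gives
$|\tv_\lambda'(x)|\le\lambda\int_0^x|\tv_\lambda|$, so
$\lambda\tv_\lambda^{\,2}+(\tv_\lambda')^2$ tends to $\lambda$ as $x\downarrow0$. Its
derivative is $-2(B'/B)(\tv_\lambda')^2\le0$.

\textbf{(b)} For $R\ge1$, let $H_R$ be the Hilbert space of absolutely continuous
functions on $[0,R]$ with $\|f\|_R^2:=\int_0^R(|f|^2+|f'|^2)B\,dx<\infty$. We have
\begin{equation}\label{eq:sobolev}
|f(y)-f(x)|^2\le\|f\|_R^2\int_x^y\frac{ds}{B(s)}\quad(x\le y\le R),\qquad
\min_{[0,1]}|f|^2\cdot\int_0^1B\,ds\le\|f\|_R^2 .
\end{equation}
So $H_R$ embeds compactly in $\mathrm{C}[0,R]$, and $|f(0)|\le C\|f\|_R$ with $C$
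independent of $R$. The form $\int_0^Rf\overline{g}B\,dx$ thus defines a compact,
positive, injective operator on $H_R$. Its eigenvectors form an orthonormal basis
$\{e_n\}$ of $H_R$ and satisfy
\[
\int_0^Re_n'\,\overline{g'}\,B\,dx=\lambda_n\int_0^Re_n\,\overline{g}\,B\,dx
\qquad(g\in H_R),
\]
with $\lambda_n\ge0$. Taking $g(x)=\int_x^Rh$ with $h$ bounded gives
$(Be_n')(x)=-\lambda_n\int_0^xe_nB$. By uniqueness for \eqref{eq:B},
$e_n=e_n(0)\,\tv_{\lambda_n}$ on $[0,R]$. Bessel's inequality, applied to evaluation at
$0$, gives $\sum_n|e_n(0)|^2\le C^2$.

Let $f\in\mathrm{C}^1(\Ro)$ have compact support. By (a) and the Cauchy-Schwarz
inequality, the series
\[
f_R:=\sum_n\langle f,e_n\rangle_R\;e_n(0)\,\tv_{\lambda_n}
\]
converges uniformly on all of $\Ro$, and $|f_R|\le C\|f\|_R$, which is bounded in $R$.
Moreover, $f_R=f$ on $[0,R]$ and $\int f_R\,d\alpha=0$. Letting $R\to\infty$, we get
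$\int f\,d\alpha=0$ by dominated convergence. Hence $\alpha=0$.
\end{proof}

\end{document}
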